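\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{caveat}[thm]{Caveat}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Sph}{\mathbf S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\{\;,\;\}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cof}{Cof}
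\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\FM}{FM}

\begin{document}

\title[Odd gluings and framed little discs]{Odd gluings and framed little discs:\\ Batalin--Vilkovisky structures over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann, Ward and Z\'u\~niga showed that in characteristic zero the coinvariants of an odd non--connected modular operad, or of an odd wheeled PROP, form a BV algebra. We determine the commutative ring spectra $R$ over which this structure always comes from an action of the framed little discs on the homotopy coinvariants. For modular operads the condition is that $2$ be invertible in $\pi_0R$. For wheeled PROPs it is that the Hopf element $\eta$ vanish in $\pi_1R$.

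Corrected versions hold over the sphere spectrum and over the integers. As an application, twist gluing makes the suspension spectrum of the moduli space of possibly disconnected curves an $E_2$--ring, and a framed $E_2$--ring away from $2$.
\end{abstract}
\maketitle

\section*{Introduction}

Sewing two punctures of a surface with an arbitrary twist raises dimensions by one. Sen and Zwiebach \cite{SZ} found that this operation $\Delta$, together with disjoint union, is a Batalin--Vilkovisky (BV) structure on moduli spaces, in which the string vertices satisfy the quantum master equation
\[
(d+\hbar\Delta)e^{S/\hbar}=0.
\]
Kaufmann, Ward and Z\'u\~niga \cite{KWZ} isolated the mechanism. Whenever a structure has odd gluings and a horizontal product $\boxminus$, the sum of all gluings between two elements is a Gerstenhaber bracket on the coinvariants. If there are also odd self--gluings, their sum is a BV operator. The latter applies to odd wheeled PROPs \cite[\S3.4]{KWZ} and to odd, that is $\mathfrak K$--twisted, non--connected (nc) modular operads \cite[\S6.1.3]{KWZ}. Kaufmann and Ward later obtained a $BV_\infty$ version \cite{KW24}. These results are set over a field of characteristic $0$.

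BV algebras have a second source, the operad $fE_2$ of framed little discs \cite{Get}. In characteristic $0$ this operad is formal \cite{GS,Sev}, so that every dg BV algebra is an $fE_2$--algebra. Over other rings that argument is unavailable, and an $fE_2$--action imposes relations that a BV algebra need not satisfy. We ask over which bases the operations of \cite{KWZ} are induced by such an action, or {\em lift} for short. The base will be any commutative ring spectrum $R$, so that ordinary rings of any characteristic and the sphere spectrum are all included. The results are these.

\begin{enumerate}
\item The BV structure lifts for all odd wheeled PROPs if and only if $\eta=0$ in $\pi_1R$. The corrected operator $\Delta+\eta N$, where $N$ counts outputs, lifts over every $R$.
\item The Gerstenhaber structure of an odd dg PROP lifts to an action of the little discs $E_2$, over every commutative ring.
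\item The BV structure lifts for all odd nc--modular operads if and only if $2$ is invertible in $\pi_0R$. The multiple $\lambda\br$ of the bracket always lifts to $E_2$ if and only if $\lambda\in2\pi_0R$. Over a complex orientable $R$, such as $\Z$, the same criterion governs $\lambda\Delta$ and $fE_2$.
\item In characteristic $0$, the operator $d+\hbar\Delta$ of the master equation computes the homotopy fixed points of the resulting circle action.
\item Twist gluing is an odd gluing already in spectra, so that (3) applies to the stable homotopy type of moduli spaces.
\end{enumerate}

The positive parts of (1) and (3) come from one construction. We realize the homotopy coinvariants as a specialization of the double loop space of a two--stage Postnikov system, whose $k$--invariant is $f\mapsto f\otimes f$. This follows Knudsen's description of higher enveloping algebras \cite{Kn}, applied to a Heisenberg Lie algebra, and it gives a version over the sphere of Markarian's Weyl $2$--algebras \cite{Mar}. The construction sums over {\em ordered} pairs of flags, which accounts for the factor $2$. It also lets the circle rotate each edge, which accounts for $\eta$.

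We proceed as follows. In \S\ref{oddsec} we set up odd gluings over $R$ and define lifts. \S\ref{weylsec} contains the construction. The directed cases are treated in \S\ref{dirsec} and the modular case in \S\ref{modsec}. \S\ref{geosec} concerns the master equation and the geometric examples, and \S\ref{sumsec} compares the results with the literature and says what is left open. An Appendix supplies the cofree coalgebras that we use.

\section{Odd gluings over a ring spectrum}\label{oddsec}

\subsection{Basic background}
We use $\infty$--categories as in \cite{HA}. The sphere spectrum is $\Sph$, the symmetric groups are $\Sy_n$, and $R$ is an $E_\infty$--ring. For an ordinary ring $R$, the category $\Mod_R$ is the derived category and $\pi_*$ is homology. A {\em tensor category} is a stable, presentably symmetric monoidal $\infty$--category. Its unit is $\one$, and $\Sym(V)=\bigoplus_n(V^{\otimes n})_{h\Sy_n}$ is the free commutative algebra on $V$. A map of degree $r$ is an element of $\pi_r$ of a mapping spectrum.

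Let $\T=SO(2)$ and let $L$ be its standard representation, with unit circle $S(L)$ and one--point compactification $S^L$. A $\T$--object is a functor on $B\T$. The operads $E_2$ and $fE_2$ are taken with a point in arity $0$.

\subsubsection{Operations in an $fE_2$--algebra}
Let $A$ be an $fE_2$--algebra in a tensor category. A point of $E_2(2)$ gives a product $\mu\colon A\otimes A\to A$. A loop of operations gives a map of degree $1$, after subtracting the constant loop. In this way the $\T$--orbit in $E_2(2)$ gives the Browder bracket $b\colon A\otimes A\to A$, and $\T\subset fE_2(1)$ gives the circle operator $\delta\colon A\to A$. We need three standard relations:
\begin{gather}
\delta\mu=b+\mu(\delta\otimes \id)+\mu(\id\otimes\delta),\label{bveq}\\
\delta^2=\eta\,\delta,\label{etaeq}\\
b(x,x)\in 2\pi_1A\quad\text{for }x\in\pi_0A,\text{ when $A$ is an algebra in }\Mod_R.\label{twoeq}
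\end{gather}
The first holds because in $\pi_1fE_2(2)=\Z^3$ a full rotation of a configuration is the sum of the orbit loop and the rotations of the two framings \cite{Get}. The second holds for every circle action \cite{Hes}. The third, which goes back to \cite{Coh}, only uses $E_2$. Indeed the map $E_2(2)\to\Omega^\infty A$ that evaluates on $(x,x)$ factors through $E_2(2)_{h\Sy_2}$, and $E_2(2)\to E_2(2)_{h\Sy_2}$ is the double cover $S^1\to\mathbb RP^1$.

\subsection{Odd nc--modular operads and odd wheeled PROPs}
Gluings will have homological degree $+1$, as twist gluing does. It is convenient to let a functor carry all the coherence data.

\begin{df}\label{odddf}
Let $\cC$ be an $R$--linear tensor category, and let $\Phi\colon\cC\to\Mod_R$ be an $R$--linear, colimit preserving, lax symmetric monoidal functor.
\begin{enumerate}
\item An {\em odd nc--modular operad} over $R$ is given by such a pair $(\cC,\Phi)$, an object $V$ of $\cC$, and a map $\beta\colon\Sigma(V\otimes V)_{h\Sy_2}\to\one$.
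\item An {\em odd wheeled PROP} over $R$ is given by such a pair, objects $V_\inn,V_\out$ of $\cC$, and a map $\beta\colon\Sigma V_\out\otimes V_\inn\to\one$. Here we put $V=V_\inn\oplus V_\out$.
\end{enumerate}
\end{df}

Let $I$ be the set of colors, a point in the first case and $\{\inn,\out\}$ in the second. For a finite set of flags $S$ with a coloring $c\colon S\to I$ put $V^S=\bigotimes_{s\in S}V_{c(s)}$ and $\cO(S)=\Phi(V^S)$. The lax monoidal structure gives $\boxminus\colon\cO(S)\otimes\cO(S')\to\cO(S\amalg S')$. The map $\beta$ gives self--gluings
\[
\bullet_{st}=\bullet_{ts}\colon\cO(S)\to\cO(S\setminus\{s,t\})
\]
of degree $1$. In the wheeled case we set $\bullet_{st}=0$ if $s$ and $t$ have the same color. The non--self--gluings are the composites $\bullet_{st}\circ\boxminus$. We refer to the whole datum as $\cO$.

\begin{ex}[The strict structures]\label{strictex}
Let $k$ be a commutative ring. Let $\cB$ be the dg category of finite sets with
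\[
\cB(S,S')=\bigoplus_{(j,m)}k[1]^{\otimes m},
\]
where $j\colon S'\to S$ is an injection, $m$ is a perfect matching of the complement of its image, and $k[1]$ is $k$ in degree $1$. It is symmetric monoidal under disjoint union. Take a dg nc--$\mathfrak K$--modular operad in the sense of \cite{KWZ}, sum over the genus label, and adjoin a unit for $\boxminus$ if there is none. The result is a lax symmetric monoidal dg functor $\cO$ on $\cB$. This only says that $\boxminus$ is commutative and associative, and that the self--gluings are equivariant, anticommute, and commute with $\boxminus$; compare \cite{Sch,Sto,KW24}.

Let $\cC$ be the derived category of right $\cB$--modules under Day convolution. Let $V$ be represented by a point, and let $\beta$ be given by $\cB(\{s,t\},\emptyset)=k[1]$. The functor $-\otimes_\cB\cO$ is lax symmetric monoidal and preserves equivalences of cofibrant modules. Hence its derived functor $\Phi$ is lax symmetric monoidal \cite[Appendix A]{NS}, and we recover $\cO$ with its operations. Odd dg wheeled PROPs are treated in the same way, with colored sets and matchings of outputs with inputs.
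\end{ex}

\begin{ex}[Connected structures]
An odd dg modular operad or wheeled properad has a free nc--extension \cite[\S6.1]{KWZ}, to which Example \ref{strictex} applies. An odd cyclic operad or dioperad is an odd modular operad or wheeled properad whose self--gluings vanish. Operads and properads have underlying dioperads. So the brackets of all the connected types in \cite{KWZ} occur inside the structures of Definition \ref{odddf}.
\end{ex}

\begin{ex}[A test object]\label{testex}
Let $B=R\oplus\Sigma R$ be the trivial square zero extension and let $h\in\pi_1B$ generate the second summand. Take $\cC=\Mod_B$ and let $\Phi$ be the forgetful functor. Let each $V_i$ be the unit $B$. Let $\beta$ be multiplication by $h$, preceded in the modular case by the projection $B_{h\Sy_2}\to B$. Then $\cO(S)=B$ for all $S$, and each gluing is multiplication by $h$. For an ordinary ring $k$ this is the strict structure with $\cO(S)=k[h]/(h^2)$.
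\end{ex}

\subsection{Coinvariants and lifts}
Summing over isomorphism classes of colored sets, we form the coinvariants and the homotopy coinvariants
\[
(\pi_*\cO)^\oplus_\Sy=\bigoplus_{[S]}(\pi_*\cO(S))_{\Aut S},\qquad
\Tot\cO=\bigoplus_{[S]}\cO(S)_{h\Aut S}=\Phi(\Sym V).
\]
The first carries the BV structure of \cite{KWZ}. Its product is $\boxminus$, and for $x\in\pi_*\cO(S)$ and $y\in\pi_*\cO(S')$,
\[
\Delta x=\sum_{\{s,t\}\subset S}\bullet_{st}x,\qquad
\{x,y\}=\sum_{s\in S,\ t\in S'}\bullet_{st}(x\boxminus y).
\]
We have dropped the customary sign $(-1)^{|x|}$ from the bracket, so that $\boxminus$, $\br$ and $\Delta$ satisfy \eqref{bveq}. There is a canonical map
\[
\iota\colon(\pi_*\cO)^\oplus_\Sy\longrightarrow\pi_*\Tot\cO .
\]

\begin{df}
An $E_2$--structure on $\Tot\cO$ {\em lifts} $\lambda\br$ if $\iota$ takes $\boxminus$ to $\mu$ and $\lambda\br$ to $b$. An $fE_2$--structure {\em lifts} an operator $\Delta'$ if $\iota$ takes $\boxminus$ to $\mu$ and $\Delta'$ to $\delta$.
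\end{df}

By \eqref{bveq}, a lift of $\lambda\Delta$ is also a lift of $\lambda\br$.

\begin{caveat}
By the homotopy orbit spectral sequence, $\iota$ is an isomorphism whenever the groups $H_i(\Aut S;\pi_*\cO(S))$ vanish for $i>0$. This is so in characteristic $0$, and also for free actions. In general $\pi_*\Tot\cO$ has further classes. The operations $b$ and $\delta$ act on those too, but we do not claim that they are given there by gluing a single edge.
\end{caveat}

\section{Double loop spaces and the BV operator}\label{weylsec}

\subsection{The universal situation}
Let $\Lambda$ be a connective $E_\infty$--ring. Let $\Seq$ be the category of presheaves of $\Lambda$--modules on the groupoid of finite $I$--colored sets, with the Day convolution
\[
(M\otimes M')(S)=\bigoplus_{S=A\amalg A'}M(A)\otimes M'(A').
\]
This is the free $\Lambda$--linear tensor category on the objects $X_i$, $i\in I$, represented by the one--point sets. An element of $\pi_rM(S)$ is a map $\bigotimes_{s\in S}X_{c(s)}\to M$ of degree $r$.

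For each color $i$ choose an action of $\T$ on the $\Lambda$--module $\Lambda$. Call the resulting $\T$--object $\alpha_i$, and let $\theta_i\in\pi_1\Lambda$ be its circle operator. Put $\theta_S=\sum_{s\in S}\theta_{c(s)}$, and define $\T$--objects of $\Seq$ by
\[
X=\bigoplus_{i\in I}\alpha_i\otimes X_i,\qquad Q=\Sigma^{-1}S^L\otimes X\otimes X .
\]
An orientation $S^L\simeq S^2$ identifies the underlying object of $Q$ with $\Sigma X\otimes X$. We fix the orientation in the proof of Lemma \ref{oplem}.

Now let $\cC$ be a $\Lambda$--linear tensor category with objects $V_i$, put $V=\bigoplus V_i$, and let $F\colon\Seq\to\cC$ be the tensor functor with $FX_i=V_i$. Write $j_S\colon V^S\to\Sym V$ for the canonical map. A map $g\colon FQ\to\one$ is a bilinear form of degree $1$ on $V$. For distinct $s,t\in S$ it gives a map $g_{st}\colon V^S\to V^{S\setminus\{s,t\}}$ of degree $1$, which puts $s$ into the first argument and $t$ into the second. No symmetry is assumed.

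\begin{thm}\label{weylthm}
Each $g\colon FQ\to\one$ determines an $E_2$--algebra structure on $\Sym V$ with
\[
\mu(j_S\otimes j_{S'})=j_{S\amalg S'},\qquad
b(j_S\otimes j_{S'})=\sum_{s\in S,\ t\in S'}j_{(S\amalg S')\setminus\{s,t\}}\,(g_{st}+g_{ts}).
\]
If $g$ is a map of $\T$--objects, for the trivial action on $\one$, then this extends to an $fE_2$--algebra structure with
\[
\delta j_S=\theta_S\,j_S+\sum_{(s,t)}j_{S\setminus\{s,t\}}\,g_{st},
\]
where the sum is over ordered pairs of distinct elements of $S$.
\end{thm}

The proof takes up this section. We first build an algebra $W$ in $\Seq$ in which the edges are free central variables, and then specialize these along $g$.

\subsection{A two--stage Postnikov system}
Let $\cX$ be the category of cocommutative counital coalgebras $(C,\nabla)$ in $\Seq$ for which each $C(S)$ is perfect. Its finite products are the tensor products \cite[Proposition 3.2.4.7]{HA}. Let $M$ be a sequence of perfect modules with $M(\emptyset)=0$. Then
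\[
h_M(C)=\Map_{\Seq}(C,M)
\]
is a presheaf of spaces on $\cX$, and a commutative monoid under addition. By Lemma \ref{coflem} it is represented by a coalgebra $\Cof(M)$. Addition makes $\Cof(M)$ a commutative algebra, which is naturally equivalent to $\Sym(M)$.

There is a map, natural in $M$,
\[
\kappa\colon h_M\to h_{M\otimes M},\qquad \kappa(f)=(f\otimes f)\circ\nabla .
\]
Take $M=S^L\otimes X$. By naturality, applied to the $\T$--map $0\to M$, the map $\kappa$ is pointed and $\T$--equivariant. Let $Y$ be its fiber, and put $Z=h_{M\otimes M}$. Consider pairs consisting of a commutative monoid and a module over it, in pointed $\T$--presheaves. The limit of the diagram of pairs
\begin{equation}\label{paireq}
(*,h_M)\xrightarrow{\ \kappa\ }(Z,Z)\longleftarrow(*,*)
\end{equation}
is $(\Omega Z,Y)$. So $Y$ is a module over the commutative monoid $\Omega Z$.

The functor $\Omega^L=\Map_*(S^L,-)$ takes pointed $\T$--spaces to $fE_2$--algebras and preserves limits. The circle in $fE_2(1)$ acts by conjugation \cite{Get,SW}. Applying this objectwise, we find that
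\[
H=\Omega^LY
\]
is an $fE_2$--algebra in presheaves. Within the category of such algebras, it is a module over the commutative monoid $\Omega^L\Omega Z$.

We use the shear $(u,v)\mapsto(u,v-u)$ of $L\oplus L$ to identify $M\otimes M$ with $S^L\otimes\Sigma Q$. Then, as $\T$--objects,
\[
\Omega^Lh_M=h_X,\qquad\Omega^LZ=h_{\Sigma Q},\qquad\Omega^L\Omega Z=h_Q .
\]
Let $a\colon S^0\to S^L$ be the inclusion of $\{0,\infty\}$.

\begin{lem}\label{splitlem}
As a $\T$--presheaf, $H$ is the fiber of the map
\begin{equation}\label{eulereq}
h_X\to h_{\Sigma Q},\qquad f\mapsto(a\otimes\id_{X\otimes X})\circ(f\otimes f)\circ\nabla .
\end{equation}
After forgetting the circle action, $H\simeq h_Q\times h_X$ as a pointed $h_Q$--module over $h_X$.
\end{lem}

\begin{proof}
$H$ is the fiber of $\Omega^L\kappa$. A point $u\in S^L$ gives a map $u\colon X\to M$, and $f\in h_X(C)$ corresponds to the pointed family $u\mapsto u\circ f$. By naturality $\kappa(u\circ f)=(u\otimes u)\circ\kappa(f)$, as pointed families. Thus $\Omega^L\kappa(f)$ is adjoint to the tensor product of $\kappa(f)$ with the diagonal $S^L\to S^L\wedge S^L$. The shear turns the diagonal into $\id\wedge a$, which gives \eqref{eulereq}.

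Non--equivariantly, a ray from $0$ to $\infty$ is a null homotopy of $a$, and hence a pointed null homotopy of \eqref{eulereq}. It identifies $\Omega^L$ of the diagram \eqref{paireq} with the product of
\[
(*,*)\to(h_{\Sigma Q},h_{\Sigma Q})\leftarrow(*,*)\qquad\text{and}\qquad(*,h_X)\to(*,*)\leftarrow(*,*).
\]
Taking limits gives the second claim.
\end{proof}

In particular $H$ is represented by a coalgebra $W$. The Yoneda embedding is fully faithful and preserves products, so all the structure descends to $\cX$. The forgetful functor $\cX\to\Seq$ is symmetric monoidal. We conclude:
\begin{enumerate}
\item[(W1)] $W$ is an $fE_2$--algebra in $\Seq$, and $\T$ acts on it by coalgebra maps.
\item[(W2)] $\Sym Q$ is a commutative algebra in $\Alg_{fE_2}(\Seq)$, with the circle action induced from $Q$, and $W$ is a module over it in that category.
\item[(W3)] $W\simeq\Sym Q\otimes\Sym X$ as a coalgebra and as a $\Sym Q$--module in $\Seq$.
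\item[(W4)] The projection $p\colon W\to\Cof(X)=\Sym X$, which represents $\Omega^L(Y\to h_M)$, is a map of $fE_2$--algebras.
\end{enumerate}
On $\Sym Q$ and $\Sym X$ the product $\mu$ is the usual one, since the loop product of an infinite loop space is homotopic to its addition.

\subsection{Computing the operations}
By (W3),
\[
W(S)=\bigoplus_m\Sigma^{|m|}\Lambda ,
\]
where $m$ runs over the sets of disjoint ordered pairs in $S$. Let $w_S$ generate the summand $m=\emptyset$. Let $e_{st}\in\pi_1Q(\{s,t\})$ generate the summand in which $s$ comes first. Since $\Lambda$ is connective,
\begin{equation}\label{pieq}
\pi_0W(S)=\pi_0\Lambda\cdot w_S,\qquad
\pi_1W(S)=\pi_1\Lambda\cdot w_S\ \oplus\ \bigoplus_{(s,t)}\pi_0\Lambda\cdot e_{st}w_{S\setminus\{s,t\}} .
\end{equation}

\begin{lem}\label{oplem}
For one of the two orientations of $S^L$, we have $\mu(w_S\otimes w_{S'})=w_{S\amalg S'}$ and
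\[
\delta w_S=\theta_Sw_S+\sum_{(s,t)}e_{st}w_{S\setminus\{s,t\}},\qquad
b(w_S\otimes w_{S'})=\sum_{s\in S,\ t\in S'}(e_{st}+e_{ts})w_{(S\amalg S')\setminus\{s,t\}} .
\]
\end{lem}

\begin{proof}
The formula for $\mu$ holds because $p$ is multiplicative and is an isomorphism on $\pi_0$. Next, $p$ is equivariant and $\Cof(X)(S)=\bigotimes_{s\in S}\alpha_{c(s)}$. So by \eqref{pieq},
\[
\delta w_S=\theta_Sw_S+\sum_{(s,t)}c^S_{st}\,e_{st}w_{S\setminus\{s,t\}}
\]
for some $c^S_{st}\in\pi_0\Lambda$.

We first reduce to two flags. Put $S'=S\setminus\{s,t\}$. By (W1), the component $\nabla\colon W(S)\to W(\{s,t\})\otimes W(S')$ of the coproduct is equivariant. It sends $w_S$ to $w_{\{s,t\}}\otimes w_{S'}$, so
\[
\nabla\delta w_S=\delta w_{\{s,t\}}\otimes w_{S'}+w_{\{s,t\}}\otimes\delta w_{S'} .
\]
By (W3) and Lemma \ref{coflem}, the coefficient of $e_{st}\otimes w_{S'}$ on the left is $c^S_{st}$. On the right it is $c^{\{s,t\}}_{st}$.

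So let $S=\{s,t\}$, and put $\alpha=\alpha_{c(s)}\otimes\alpha_{c(t)}$. The fiber square of Lemma \ref{splitlem} is a square of representable $\T$--presheaves. Evaluating the representing coalgebras on $S$ gives $\T$--maps
\[
W(S)\xrightarrow{\ p\ }\alpha\longrightarrow\Sigma Q(S)=(S^L\otimes\alpha)\oplus(S^L\otimes\alpha),
\]
with an equivariant null homotopy of the composite. By \eqref{eulereq}, both components of the second map are $a\otimes\id$. The stable fiber of $a$ is $\Sigma^\infty_+S(L)$. Projecting to the summand $(s,t)$ we therefore obtain a $\T$--map over $\alpha$,
\[
\varphi\colon W(S)\to\Sigma^\infty_+S(L)\otimes\alpha .
\]
Being a map over $\alpha$, it sends $w_S$ to the class $[pt]$ of a point.

Over the base point of $h_X$ the fiber square restricts to the square exhibiting $h_Q=\Omega h_{\Sigma Q}$. Hence on $Q(S)$ the map $\varphi$ is the projection to the summand $(s,t)$ followed by the connecting map $\Sigma^{-1}S^L\to\Sigma^\infty_+S(L)$, tensored with $\alpha$. It follows that $\varphi(e_{ts})=0$ and that $\varphi(e_{st})=\pm[S(L)]$, the reduced fundamental class. The sign is universal, and we orient $S^L$ so that it is $+$. As $\T$ acts simply transitively on $S(L)$,
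\[
\theta_S[pt]+c^S_{st}[S(L)]=\varphi(\delta w_S)=\delta[pt]=\theta_S[pt]+[S(L)] .
\]
Thus $c^S_{st}=1$.

Finally, $\mu$ is $\Sym Q$--bilinear by (W2). Apply \eqref{bveq} to $w_S\otimes w_{S'}$. The terms with $\theta$ cancel, as do the pairs inside $S$ and the pairs inside $S'$. What remains is the formula for $b$.
\end{proof}

\subsection{Specializing the edges}

\begin{proof}[Proof of Theorem \ref{weylthm}]
The tensor product on $\CAlg(\cC)$ is the coproduct, and $fE_2$ is a unital operad whose space of unary operations is $\T$. By \cite[Propositions 3.2.4.7 and 2.4.3.9]{HA}, restriction to the unary operations is an equivalence
\[
\CAlg(\Alg_{fE_2}(\cC))\simeq\Alg_{fE_2}(\CAlg(\cC))\simeq\Fun(B\T,\CAlg(\cC)).
\]
By (W2), $F\Sym Q$ corresponds to the free commutative algebra on the $\T$--object $FQ$. So an equivariant $g$ induces a map $F\Sym Q\to\one$ of commutative algebras in $\Alg_{fE_2}(\cC)$. In that category we form the bar construction
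\[
A=\one\otimes_{F\Sym Q}FW .
\]
Tensor products and geometric realizations of algebras are computed in $\cC$ \cite[\S\S3.2.3, 3.2.4]{HA}. By (W3), the underlying object of $A$ is therefore $F\Sym X=\Sym V$.

The map $FW\to A$ is a map of $fE_2$--algebras. It takes $Fw_S$ to $j_S$ and $F(e_{st}w_{S\setminus\{s,t\}})$ to $j_{S\setminus\{s,t\}}g_{st}$. So the formulas follow from Lemma \ref{oplem}.

If $g$ is not equivariant, we first restrict $W$ and $\Sym Q$ to $E_2$. Since $E_2(1)$ is contractible, the same argument applies with $B\T$ replaced by a point.
\end{proof}

\begin{rmk}\label{applyrmk}
Suppose that $\Lambda$ maps to $R$ and that $\Phi$ is as in Definition \ref{odddf}. Then $\Phi$ carries the algebra of Theorem \ref{weylthm} to an algebra structure on $\Tot\cO$. For $x\in\pi_*\cO(S)$ we have $\iota(x)=\Phi(j_S)x$, so the theorem computes $\mu$, $b$ and $\delta$ on the image of $\iota$. Since the structure is built in $\cC$, it is natural in $\Phi$. In Example \ref{strictex} it is thus natural for all morphisms of operads.
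\end{rmk}

\section{Wheeled PROPs and PROPs}\label{dirsec}

\subsection{Wheeled PROPs}
Let $N$ be the operator that multiplies $\pi_*\cO(S)$ by the number of outputs in $S$. It is a derivation of $\boxminus$, so $\Delta+\eta N$ and $\Delta$ have the same bracket.

\begin{thm}\label{wheelthm}
Let $R$ be any $E_\infty$--ring.
\begin{enumerate}
\item For every odd wheeled PROP $\cO$ over $R$ there is a natural $fE_2$--structure on $\Tot\cO$ that lifts $\Delta+\eta N$. In particular the Gerstenhaber bracket always lifts.
\item The operator $\Delta$ lifts for all odd wheeled PROPs over $R$ if and only if $\eta=0$ in $\pi_1R$. This includes all ordinary rings.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Lambda=\Sph$, let $\alpha_\inn$ be trivial, and let $\alpha_\out=\Sigma^2S^{-L}$. The circle operator of $S^L$ is the image of the generator of $\pi_1SO(2)$ under the $J$--homomorphism, which is $\eta$. So $\theta_\out=-\eta=\eta$ and $\theta_\inn=0$.

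On the $(\out,\inn)$ summand of $FQ$ the factor $\alpha_\out$ cancels the action on $S^L$. That summand is thus $\Sigma V_\out\otimes V_\inn$ with the trivial action. Let $g$ be the projection to it followed by $\beta$. This is a $\T$--map. The map $\Phi(g_{st})$ is $\bullet_{st}$ if $s$ is an output and $t$ is an input, and is zero otherwise. Theorem \ref{weylthm} and Remark \ref{applyrmk} now give (1), and with it the sufficiency in (2).

Conversely, suppose that $\Delta$ lifts for Example \ref{testex}. Let $x=1\in\pi_0\cO(S)$, where $S$ has one input and one output. Then $\Delta x=h\in\pi_1\cO(\emptyset)$ and $\Delta h=0$. By \eqref{etaeq},
\[
\iota(\eta h)=\eta\,\delta\iota x=\delta^2\iota x=0 .
\]
Now $\cO(\emptyset)=R\oplus\Sigma R$ is a summand of $\Tot\cO$. Projecting to $\Sigma R$ gives $\eta=0$ in $\pi_1R$.
\end{proof}

\subsection{PROPs without wheels}
An odd PROP only has compositions along directed graphs without directed cycles, and is not covered by Definition \ref{odddf}. It still has $\boxminus$ and the bracket $\{x,y\}$, the sum of all one--edge compositions of $x$ and $y$ \cite[\S3.3]{KWZ}. We define $\Tot\cO=\bigoplus\cO(S)_{h\Aut S}$ and $\iota$ as before. Here we give an explicit action. It is a Wick formula with Kontsevich's angle functions \cite{Kon}, and it avoids cycles by using a propagator supported in a half circle, as in \cite{MW}.

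\begin{thm}\label{propthm}
Let $\cO$ be an odd dg PROP over a commutative ring $k$. There is a natural $E_2$--structure on $\Tot\cO$ that lifts $\br$.
\end{thm}

\begin{proof}
Let $v$ be a finite family of directed corollas. A {\em graph} on $v$ is a set $\Gamma$ of disjoint (output, input) pairs of its flags. Call it {\em admissible} if it has no directed cycle. Let $\cF$ be the dg Feynman category of odd PROPs \cite{KW17}. Its objects are the families $v$. A morphism $v\to v'$ is given by a map of vertex sets, an admissible graph on each fiber, and an identification of the unpaired flags of each fiber with the flags of its vertex in $v'$. It contributes a summand $k[1]^{\otimes\Gamma}$ to $\cF(v,v')$, where $\Gamma$ is the set of all its edges.

Then $\cO$, with a unit for $\boxminus$, is a symmetric monoidal dg functor on $\cF$. As in Example \ref{strictex}, it gives a lax symmetric monoidal functor $\Phi$ on the derived category of right $\cF$--modules. For a single corolla $S$, the group $\Aut S$ permutes the summands of $\cF(v,S)$ freely. So the homotopy colimit of the modules $\cF(-,S)$ over all corollas and their isomorphisms is
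\[
A(v)=\bigoplus_{\Gamma\text{ admissible on }v}k[1]^{\otimes\Gamma},
\]
and $\Phi(A)=\Tot\cO$. It suffices to make $A$ an $E_2$--algebra.

Put $S^\Gamma=(S^1)^{\wedge\Gamma}$ and $A'(v)=\bigoplus_{\Gamma\text{ admissible}}\widetilde C_*(S^\Gamma;k)$, using normalized singular chains. A fundamental cycle of $S^1$ and the shuffle product make $A'$ a right $\cF$--module, and give a quasi--isomorphism $A\to A'$.

We use the Fulton--MacPherson model $\FM$ of $E_2$ \cite{Sal}. For $z\in\FM(n)$ let $z_{ij}\in S^1$ be the direction from the $i$--th point to the $j$--th. Let $\rho\colon S^1\to S^1$ be a map of degree one that collapses the closed lower half circle to the base point. Let $\Gamma_i$ be a graph on $v_i$, for $1\le i\le n$. For each graph $\Gamma$ on $v_1\amalg\dots\amalg v_n$ that restricts to $\Gamma_i$ on each $v_i$, define
\begin{equation}\label{wickeq}
\FM(n)_+\wedge S^{\Gamma_1}\wedge\dots\wedge S^{\Gamma_n}\to S^\Gamma
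\end{equation}
by keeping the coordinates of the old edges and giving each new edge from $v_i$ to $v_j$ the coordinate $\rho(z_{ij})$. Pass to chains and sum over $\Gamma$.

If we allow all graphs, admissible or not, this is an action of $C_*(\FM;k)$. Indeed, in a composite $z\circ_lz'$ the direction between two points is read from $z'$ if both belong to $z'$, and from $z$ otherwise. So the two sides of the associativity axiom have the same component at each $\Gamma$. Equivariance and the unit axioms are clear. The action is natural for $\cF$ in each $v_i$, because the new edges are chosen among the unpaired flags, and morphisms of $\cF$ do not change these.

Suppose the $\Gamma_i$ are admissible and $\Gamma$ is not. Then the new edges on a directed cycle of $\Gamma$ run through $v_{i_1},\dots,v_{i_r},v_{i_1}$ for some $r\ge2$. The directions $z_{i_1i_2},\dots,z_{i_ri_1}$ cannot all point strictly upwards: this is an open condition, and it fails on the dense set of configurations of distinct points. So \eqref{wickeq} is constant. The action therefore preserves $A'$, which becomes an $E_2$--algebra for the Day convolution.

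It remains to compute the operations on the edgeless graphs on two corollas $S$ and $S'$, since these induce $\iota$. Put $v=(S,S')$. The group $H_0A(v)$ is spanned by the edgeless graph, and the product is that graph, which is $\boxminus$. The group $H_1A(v)$ has the one--edge graphs as a basis. The coefficient of such a graph in the bracket is the degree of $z\mapsto\rho(z_{12})$ or of $z\mapsto\rho(-z_{12})$ on $\FM(2)=S^1$. Both degrees are $1$.
\end{proof}

\section{Non--connected modular operads}\label{modsec}

\subsection{A square root}
For wheeled PROPs we cancelled the rotation of an edge by an action on its outgoing flag. An undirected edge has no preferred flag, so each flag has to carry half of the correction.

\begin{lem}\label{rootlem}
For $\Lambda=\Sph[1/2]$ there is a $\T$--action $\alpha$ on $\Lambda$ and a $\T$--equivalence $S^L\otimes\alpha\otimes\alpha\simeq\Sigma^2\Lambda$, with the trivial action on the target, whose underlying map is the chosen orientation. The circle operator of $\alpha$ is zero.
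\end{lem}

\begin{proof}
Actions of $\T$ on $\Lambda$ are pointed maps $B\T\to BGL_1\Lambda$. As $B\T$ is simply connected, these are pointed maps into $\Omega^\infty\tau_{\ge2}\Sigma gl_1\Lambda$. The tensor product of actions is the sum of maps. The homotopy groups of the spectrum $\tau_{\geq 2}\Sigma gl_1\Lambda$ are the groups $\pi_{n-1}\Lambda$ for $n\ge2$, so multiplication by $2$ is an equivalence of it. Let $\alpha$ be one half of the action $\Sigma^2S^{-L}\otimes\Lambda$. Its circle operator lies in $\pi_1\Sph[1/2]=0$.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{mainthm}
Let $R$ be any $E_\infty$--ring and let $\lambda\in\pi_0R$.
\begin{enumerate}
\item The bracket $\lambda\br$ lifts to an $E_2$--structure on $\Tot\cO$ for all odd nc--modular operads $\cO$ over $R$ if and only if $\lambda\in2\pi_0R$.
\item Suppose that $R$ is complex orientable, for instance an ordinary ring, or that $2$ is invertible in $\pi_0R$. Then $\lambda\Delta$ lifts to an $fE_2$--structure for all $\cO$ if and only if $\lambda\in2\pi_0R$.
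\item For arbitrary $R$, the operator $\Delta$ lifts to an $fE_2$--structure for all $\cO$ if and only if $2$ is invertible in $\pi_0R$.
\end{enumerate}
When the condition holds the lifts can be chosen naturally. When it fails, Example \ref{testex} has no lift at all.
\end{thm}

\begin{proof}
{\em Existence.} Let $\lambda=2\nu$, and let $g$ be $\nu$ times the composite
\[
\Sigma V\otimes V\to\Sigma(V\otimes V)_{h\Sy_2}\xrightarrow{\ \beta\ }\one .
\]
Then $\Phi(g_{st})=\Phi(g_{ts})=\nu\,\bullet_{st}$. With $\Lambda=\Sph$ and $\alpha$ trivial, the first part of Theorem \ref{weylthm} gives an $E_2$--structure that lifts $2\nu\br$.

For (2) we have to make $g$ equivariant. A complex orientation is a Thom class for $L$ over $B\T$, that is a $\T$--equivalence $S^L\otimes R\simeq\Sigma^2R$. After a change of sign if necessary, it agrees with the chosen orientation. Since $\cC$ is $R$--linear, it identifies $FQ$ with $\Sigma V\otimes V$ carrying the trivial action. If instead $2$ is invertible, we take $\Lambda=\Sph[1/2]$ and the $\alpha$ of Lemma \ref{rootlem}, and obtain the same identification. In both cases $g$ is now a $\T$--map and $\theta=0$. Each two--element subset gives two ordered pairs, so the $fE_2$--structure of Theorem \ref{weylthm} lifts $2\nu\Delta$. The case $\nu=1/2$ gives existence in (3).

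{\em Necessity.} A lift of $\lambda\Delta$ is a lift of $\lambda\br$, so it is enough to treat (1). In Example \ref{testex} let $x=1\in\pi_0\cO(S)$, where $S$ is a single flag. Then $\{x,x\}=h\in\pi_1\cO(\emptyset)$. If $\lambda\br$ lifts, \eqref{twoeq} gives
\[
\iota(\lambda h)=b(\iota x,\iota x)\in2\pi_1\Tot\cO .
\]
Projecting to the summand $\Sigma R$ of $\cO(\emptyset)$ gives $\lambda\in2\pi_0R$. For $\lambda=1$ this says that $2$ is invertible.
\end{proof}

\begin{cor}
For a strict odd dg nc--modular operad over a field of characteristic different from $2$, the BV structure of \cite{KWZ} lifts to an $fE_2$--structure. Over $\Z$ the operator $2\Delta$ always lifts, and there is a strict example for which no odd multiple of $\Delta$ does. \qed
\end{cor}

\section{The master equation and geometric examples}\label{geosec}

\subsection{The operator of the master equation}
In characteristic $0$ the whole circle action can be identified on the chain level. Recall that $C_*(\T;k)\simeq k[\epsilon]/(\epsilon^2)$, so that a square zero operator of degree $1$ anticommuting with the differential defines a $\T$--action.

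\begin{prop}\label{meprop}
Let $\cO$ be a strict odd dg nc--modular operad or wheeled PROP over a field $k$ of characteristic $0$, with complex of coinvariants $\cO^\oplus_\Sy\simeq\Tot\cO$. The lift of $\Delta$ can be chosen so that its circle action is the one defined by the chain operator $\Delta$. In particular
\[
(\Tot\cO)^{h\T}\simeq\bigl(\cO^\oplus_\Sy[[\hbar]],\ d+\hbar\Delta\bigr),\qquad|\hbar|=-2 .
\]
\end{prop}

\begin{proof}
Carry out the construction with $\Lambda=k$. The space of $\T$--actions on $k$ is contractible, so $\T$ acts trivially on $X$ and $Q$. Thus $W$ is a $\T$--object in $\Sym Q$--modules. In the wheeled case, replace $Q$ by its $(\out,\inn)$ summand, through which $g$ factors, and replace $W$ by its base change.

By (W3), the endomorphisms of the module $W$ have homotopy groups $\prod_{[S]}(\pi_*W(S))^{\Aut S}$. If $m$ contains two pairs, the permutation that exchanges them acts by $-1$ on the summand $m$. So these groups are concentrated in degrees $0$ and $1$. The universal cover of $B\!\Aut(W)$ is therefore an Eilenberg--Mac\,Lane space in degree $2$, and a $\T$--action on the module $W$ is determined up to equivalence by the classes $\delta w_S$.

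On the strict module $\Sym Q\otimes\Sym X$, the $\Sym Q$--linear operator $w_S\mapsto\sum e_{st}w_{S\setminus\{s,t\}}$ has square zero, as the $e_{st}$ anticommute. It defines a $\T$--action, which by Lemma \ref{oplem} is equivalent to that of $W$. On cofibrant dg modules, the functor $\Phi(\one\otimes_{F\Sym Q}F(-))$ is the dg functor that sends the free module on $S$ to $\cO(S)$ and $e_{st}$ to $\Phi(g_{st})$. It takes our strict module with its operator to $(\cO^\oplus_\Sy,\Delta)$.
\end{proof}

\subsection{Twist gluing in spectra}
In \cite[\S8.1]{KWZ} odd gluings are obtained from balanced circle actions, after passing to chains. The circle transfer lets us do this in spectra.

Let $\cB_\T$ be the following topological category of finite sets. A morphism $S\to S'$ is a pair $(j,m)$ as in Example \ref{strictex}, together with an angle for each element of $S'$ and each edge of $m$. In a composite the angles of a flag add up, and an edge of the second morphism adds to its own angle the angles that the first morphism assigns to its two flags. By an {\em nc $S^1$--modular operad} we mean a lax symmetric monoidal functor $\cP$ from $\cB_\T$ to spaces. The composition rule expresses the balancing condition of \cite{KWZ}.

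\begin{prop}\label{twistprop}
For each such $\cP$ and each $R$, the modules $\cO(S)=R\otimes\Sigma^\infty_+\cP(S)_{h\T^S}$ form an odd nc--modular operad over $R$. For an ordinary ring, its gluings induce the twist gluings on homology.
\end{prop}

\begin{proof}
Let $\cC=\Fun(\cB_\T^{op},\Mod_R)$ with the Day convolution. Let $\Phi$ be the $R$--linear colimit preserving extension of $R\otimes\Sigma^\infty_+\cP$, which is lax symmetric monoidal \cite[\S4.8.1]{HA}. Let $U$ be represented by a point, and put $V=U_{h\T}$. Then $\Phi(V^S)=\cO(S)$.

Let $K$ be the kernel of the homomorphism $\T^2\rtimes\Sy_2\to\T$ that adds the two angles. It fixes the edge of angle $0$ in $\cB_\T(\{s,t\},\emptyset)$. This edge thus gives a map $D\to\one$, where $D=(U\otimes U)_{hK}$. The quotient circle acts on $D$, and $D_{h\T}=(V\otimes V)_{h\Sy_2}$. We define $\beta$ as the composite $\Sigma D_{h\T}\to D\to\one$, in which the first map is the circle transfer.

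Transfers commute with pullback. So $\bullet_{st}$ is the transfer for the circle bundle over $\cP(S)_{h\T^S}$ that records the gluing angle at $s$ and $t$, followed by the gluing map of $\cP$. On homology the transfer replaces a cycle by its preimage in this bundle, and the composite is the twist gluing.
\end{proof}

\subsubsection{Moduli spaces}
Let $\cP(S)$ be the homotopy type of the orbifold of possibly disconnected stable curves with marked points $S$, a tangent ray at each marked point, and a ray in the tensor product of the two tangent lines at each node \cite{KSV}. Disjoint union, rotation of rays and identification of marked points make this an nc $S^1$--modular operad. These orbifolds with corners are equivalent to their interiors. Hence $\Tot\cO=R\otimes\Sigma^\infty_+\mathcal M$, where $\mathcal M$ is the homotopy type of the moduli stack of smooth, possibly disconnected curves with unordered marked points and stable components. Theorem \ref{mainthm} gives:

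\begin{cor}\label{modcor}
With disjoint union as the product and twist gluing as the odd gluing:
\begin{enumerate}
\item $\Sigma^\infty_+\mathcal M$ has an $E_2$--ring structure that lifts $2\br$.
\item $C_*(\mathcal M;\Z)$ has an $fE_2$--structure that lifts $2\Delta$.
\item $\Sigma^\infty_+\mathcal M[1/2]$ has an $fE_2$--ring structure that lifts $\Delta$. Its rational homology is the BV algebra of Sen and Zwiebach. \qed
\end{enumerate}
\end{cor}

\section{Summary and Discussion}\label{sumsec}

The five statements of the Introduction are, in order, Theorem \ref{wheelthm}, Theorem \ref{propthm}, Theorem \ref{mainthm}, Proposition \ref{meprop}, and Proposition \ref{twistprop} with Corollary \ref{modcor}.

\subsection*{The BV theorems}
For graded vector spaces in characteristic $0$ the map $\iota$ is an isomorphism, and taking homology in Theorems \ref{wheelthm}, \ref{propthm} and \ref{mainthm} returns the corresponding theorems of \cite{KWZ}. Earlier refinements of those theorems are the operads of all graph operations on the coinvariants \cite{KW17,DSVV} and the $BV_\infty$--structure of \cite{KW24}. In characteristic $0$ the mere existence of a lift follows from formality \cite{GS,Sev}. What is new here is the existence of lifts in positive characteristic, over $\Z$ and over ring spectra, together with the exact conditions. The relations \eqref{etaeq} and \eqref{twoeq} behind the obstructions are classical. Our theorems say that for $\Delta$ there are no other obstructions.

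\subsection*{The construction}
For the endomorphism operad of a graded symplectic vector space, the coinvariants form a polynomial algebra. Markarian \cite{Mar} quantized it in characteristic $0$ to an $E_n$--algebra, using differential forms on configuration spaces. Gwilliam and Haugseng \cite{GH} treat such quantizations through Heisenberg Lie algebras, also in characteristic $0$. Knudsen \cite{Kn} constructed framed higher enveloping algebras of spectral Lie algebras and described them as Lie chains of iterated loop objects; see also \cite{ABH}. Our $Y$ plays the role of the Lie chains of a Heisenberg algebra, although the proofs do not use these results. The additional points are the splitting of Lemma \ref{splitlem}, the computation of the circle operator, and the actions $\alpha_i$ on the flags, which make it possible to specialize the central variable equivariantly.

\subsection*{Outlook}
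Two questions are not settled. First, Theorem \ref{mainthm} leaves open whether the $E_2$--structure lifting $2\br$ can be framed when $R$ is not complex orientable and $2$ is not invertible. The main case is $R=\Sph$. Second, \cite{KWZ} also has Gerstenhaber brackets for structures whose graphs are forests, such as nc--cyclic operads and nc--dioperads. We reach those that are free nc--extensions. For the others, our constructions would need several edges between two vertices, and such gluings are not defined.

\appendix
\section{Cofree coalgebras}

We keep the notation of \S\ref{weylsec}. A partition of a set has non--empty blocks.

\begin{lem}\label{coflem}
Let $M\in\Seq$ be a sequence of perfect modules with $M(\emptyset)=0$.
\begin{enumerate}
\item The presheaf $h_M$ is represented by a coalgebra $\Cof(M)\in\cX$ with
\[
\Cof(M)(S)=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}M(B),
\]
the sum being over the partitions $\pi$ of $S$. The component of the coproduct at $S=A\amalg A'$ is the projection to those partitions each of whose blocks lies in $A$ or in $A'$. The coalgebra map induced by $f\colon C\to M$ has as its $\pi$--component the iterated coproduct $C(S)\to\bigotimes_{B\in\pi}C(B)$ followed by $f$ on each factor.
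\item For the commutative product given by addition in $h_M$, the inclusion of the one--block partitions induces a natural equivalence $\Sym(M)\to\Cof(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Coalgebras are commutative algebras in $\Seq^{op}$. A free commutative algebra exists, and is given by the usual formulas, provided the colimit in the formula for $\Sym$ is preserved by tensoring with every object \cite[\S\S3.1.1, 3.1.3]{HA}. So we have to show that, for each $M'$, the functor $M'\otimes-$ on $\Seq$ preserves the limit $\prod_n(M^{\otimes n})^{h\Sy_n}$.

Limits are computed on each $S$ separately. The module $(M'\otimes M^{\otimes n})(S)$ is a finite sum over the decompositions $S=S_0\amalg S_1\amalg\dots\amalg S_n$ with $S_1,\dots,S_n$ non--empty. It vanishes for $n>|S|$, and $\Sy_n$ permutes the summands freely. Its homotopy fixed points are therefore the sum over the orbits, which is $(M'\otimes(M^{\otimes n})^{h\Sy_n})(S)$. This proves that the limit is preserved, and the case $M'=\one$ gives the description in (1).

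The $n$--fold product $\Cof(M)^{\otimes n}\to\Cof(M)$ is induced by the sum of the $n$ maps to $M$ that are the projection on one factor and the counit on the others. By (1), it maps $M(B_1)\otimes\dots\otimes M(B_n)$ identically to the summand $\{B_1,\dots,B_n\}$, and has no other components there. By the same freeness of the action, $\Sym(M)(S)$ is also the sum over the partitions of $S$. This proves (2).
\end{proof}

\begin{thebibliography}{DSVV}

\bibitem[ABH]{ABH} O.~Antol\'in Camarena, L.~Brantner and G.~Heuts, {\em Poincar\'e--Birkhoff--Witt theorems in higher algebra}, arXiv:2501.03116.

\bibitem[Coh]{Coh} F.~R.~Cohen, {\em The homology of $\mathcal C_{n+1}$--spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math.\ 533, Springer, 1976.

\bibitem[DSVV]{DSVV} V.~Dotsenko, S.~Shadrin, A.~Vaintrob and B.~Vallette, {\em Deformation theory of cohomological field theories}, arXiv:2006.01649.

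\bibitem[Get]{Get} E.~Getzler, {\em Batalin--Vilkovisky algebras and two--dimensional topological field theories}, Comm.\ Math.\ Phys.\ 159 (1994), 265--285.

\bibitem[GS]{GS} J.~Giansiracusa and P.~Salvatore, {\em Formality of the framed little 2--discs operad and semidirect products}, Contemp.\ Math.\ 519 (2010), 115--121.

\bibitem[GH]{GH} O.~Gwilliam and R.~Haugseng, {\em Linear Batalin--Vilkovisky quantization as a functor of $\infty$--categories}, arXiv:1608.01290.

\bibitem[Hes]{Hes} L.~Hesselholt, {\em On the $p$--typical curves in Quillen's $K$--theory}, Acta Math.\ 177 (1996), 1--53.

\bibitem[KW17]{KW17} R.~M.~Kaufmann and B.~C.~Ward, {\em Feynman categories}, Ast\'erisque 387 (2017).

\bibitem[KW24]{KW24} R.~M.~Kaufmann and B.~C.~Ward, {\em Schwarz modular operads revisited: $\mathcal{SM}=\mathcal S\circ\mathcal M$}, arXiv:2404.17540.

\bibitem[KWZ]{KWZ} R.~M.~Kaufmann, B.~C.~Ward and J.~J.~Z\'u\~niga, {\em The odd origin of Gerstenhaber brackets, Batalin--Vilkovisky operators, and master equations}, J.\ Math.\ Phys.\ 56 (2015), 103504; arXiv:1208.5543.

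\bibitem[KSV]{KSV} T.~Kimura, J.~Stasheff and A.~A.~Voronov, {\em On operad structures of moduli spaces and string theory}, Comm.\ Math.\ Phys.\ 171 (1995), 1--25.

\bibitem[Kn]{Kn} B.~Knudsen, {\em Higher enveloping algebras}, Geom.\ Topol.\ 22 (2018); arXiv:1605.01391.

\bibitem[Kon]{Kon} M.~Kontsevich, {\em Operads and motives in deformation quantization}, Lett.\ Math.\ Phys.\ 48 (1999), 35--72.

\bibitem[HA]{HA} J.~Lurie, {\em Higher Algebra}, version of September 2017.

\bibitem[Mar]{Mar} N.~Markarian, {\em Weyl $n$--algebras}, arXiv:1504.01931.

\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, {\em An explicit two step quantization of Poisson structures and Lie bialgebras}, Comm.\ Math.\ Phys.\ 364 (2018).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, {\em On topological cyclic homology}, Acta Math.\ 221 (2018), 203--409.

\bibitem[Sal]{Sal} P.~Salvatore, {\em Configuration spaces with summable labels}, in: Cohomological methods in homotopy theory, Progr.\ Math.\ 196, Birkh\"auser, 2001.

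\bibitem[SW]{SW} P.~Salvatore and N.~Wahl, {\em Framed discs operads and Batalin--Vilkovisky algebras}, Q.\ J.\ Math.\ 54 (2003), 213--231.

\bibitem[Sch]{Sch} A.~Schwarz, {\em Grassmannian and string theory}, Comm.\ Math.\ Phys.\ 199 (1998), 1--24.

\bibitem[SZ]{SZ} A.~Sen and B.~Zwiebach, {\em Background independent algebraic structures in closed string field theory}, Comm.\ Math.\ Phys.\ 177 (1996); arXiv:hep-th/9408053.

\bibitem[Sev]{Sev} P.~\v Severa, {\em Formality of the chain operad of framed little disks}, Lett.\ Math.\ Phys.\ 93 (2010), 29--35.

\bibitem[Sto]{Sto} R.~Stoll, {\em Modular operads as modules over the Brauer properad}, arXiv:2202.02201.

\end{thebibliography}

\end{document}
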